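# Online Reinforcement Learning with Adversarial Losses and Drifting Transitions

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider episodic Markov decision processes with adversarial losses, bandit feedback, and an unknown transition kernel that changes over time. Let $V$ bound the total variation accumulated by the kernel over $T$ episodes. Existing methods give regret of order $\sqrt T+V^{1/3}T^{2/3}$. We give a polynomial-time algorithm with regret $\widetilde O\big(\mathrm{poly}(S,A,H)\sqrt{T(1+V)}\big)$, where $S$, $A$ and $H$ are the number of states per layer, the number of actions and the horizon. The bound holds with high probability against an adaptive adversary and against all history-dependent policies. When the drift is measured in separation distance, a simpler algorithm has regret $\widetilde O\big(H^{5/2}\sqrt{SAT(1+V)}\big)$. We also prove a lower bound of $\Omega\big(\sqrt{SAT(1+V)}\big)$ for horizons at least logarithmic in $V$. Assuming hardness of learning parity with noise, the rate $\sqrt{TV}$ is optimal for efficient algorithms even against Markov policies.

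## 1 Introduction

Online learning in Markov decision processes (MDPs) models an agent that repeats a sequential task while its costs change in an arbitrary way [Even-Dar et al., 2009]. In many applications the dynamics change as well. The standard example is an agent that shares its environment with other agents: when they revise their policies, both its losses and its transition probabilities move.

The two extreme cases are well understood. With a fixed unknown kernel, regret of order $\sqrt T$ is attainable under bandit feedback [Jin et al., 2020]. With an arbitrary sequence of kernels, sublinear regret is computationally hard [Abbasi-Yadkori et al., 2013], and under bandit feedback it requires a number of episodes exponential in the horizon [Tian et al., 2021].

The intermediate case, in which the kernel drifts by a total amount $V$, is less well understood. The closest result is due to Jin et al. [2023]. They obtain regret $\widetilde O(\sqrt T+C)$, where $C$ is the cumulative distance of the kernels from one fixed kernel. A single change halfway through the interaction already makes $C$ linear in $T$. Restarting their algorithm every $W$ episodes gives $\widetilde O(T/\sqrt W+WV)$, and hence $\widetilde O(\sqrt T+V^{1/3}T^{2/3})$ for the best $W$. To our knowledge, this is the best available bound in terms of $V$. The same rate arises if one estimates the kernel on a sliding window, and it is optimal for the different problem of tracking the best policy of every episode [Mao et al., 2021]. This leads to the following question:

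> *What is the optimal dependence of the regret on the drift of the transitions, when losses are adversarial and feedback is bandit?*

We show that the answer is $\sqrt{T(1+V)}$. Our contributions are as follows.

1. In Section 3, we measure drift in separation distance. This measure is small under a few abrupt changes and under slow multiplicative changes. Algorithm 1 uses neither importance weights nor transition estimates, and has regret $\widetilde O(H^{5/2}\sqrt{SAT(1+V)})$ (Theorem 1).

2. In Section 4, we treat the standard total-variation measure. Algorithm 2 labels each state by the rarest transition used to reach it, and runs Algorithm 1 on the labelled states. Its regret is $\widetilde O(\mathrm{poly}(S,A,H)\sqrt{T(1+V)})$ (Theorem 2, our main result). In a Markov game whose opponents move by $T^{-\alpha}$ per episode, this gives regret of order $T^{1-\alpha/2}$ for $\alpha\le1$ (Corollary 1). Radanovic et al. [2019] obtained $T^{1-3\alpha/7}$ in this range, in a mixing model with known dynamics and full information.

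3. In Section 5, we prove a lower bound of $\Omega(\sqrt{SAT(1+V)})$ against history-dependent policies (Theorem 3). We also prove a computational lower bound of $\Omega(\sqrt{TV/H})$ against Markov policies (Theorem 4).

Appendix A discusses further related work and the origin of the techniques we use.

## 2 Preliminaries and Notations

### 2.1 Episodic MDPs

The state space consists of disjoint layers $\mathcal S_1=\{s_1\},\mathcal S_2,\dots,\mathcal S_H$, each of size at most $S$. There are $A\ge2$ actions and $T\ge2$ episodes. A *pair* is a state and an action, $y=(s,a)$. An *edge* $e=(y,s')$ consists of a pair in a layer $h<H$ and a state $s'\in\mathcal S_{h+1}$. We write $y_e$ for the pair of the edge $e$.

**Repeated interaction.** Before episode $t$, the learner chooses a policy $\pi_t$. An adversary who has seen all earlier episodes chooses a loss function $\ell_t$ with values in $[0,1]$ and a kernel $P_t$. The learner then moves from $s_1$ through the layers. At each visited pair $y$ it observes a loss in $[0,1]$ with conditional mean $\ell_t(y)$, and a next state with conditional law $P_t(\cdot\mid y)$. It observes nothing else.

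We write $p_t(e)=P_t(s'\mid y)$. The $\sigma$-field $\mathcal F_t$ is generated by the first $t-1$ episodes together with $(\ell_t,P_t)$, and $\mathbb E_t$ is expectation given $\mathcal F_t$.

**Definition 1 (Regret).** Let $J_t(\mu)$ be the expected total loss of a policy $\mu$ under $(\ell_t,P_t)$. The regret is
$$\mathrm{Reg}_T=\sum_{t=1}^TJ_t(\pi_t)-\min_\mu\sum_{t=1}^TJ_t(\mu),$$
where $\mu$ may depend on all states and actions of the current episode. Restricting $\mu$ to Markov policies defines $\mathrm{Reg}^{\mathrm M}_T\le\mathrm{Reg}_T$.

### 2.2 Measures of drift

For distributions $p$ and $p'$, let
$$\mathrm{tv}(p,p')=\tfrac12\|p-p'\|_1,\qquad \mathrm{sep}(p,p')=\min\{\sigma\in[0,1]:p'\ge(1-\sigma)p\}.$$
Thus $\mathrm{sep}(p,p')\le\sigma$ means that $p'$ is obtained by replacing a $\sigma$-fraction of $p$ with an arbitrary distribution. We always have $\mathrm{tv}\le\mathrm{sep}$.

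**Definition 2 (Drift).** For $d\in\{\mathrm{tv},\mathrm{sep}\}$,
$$V^{d}=\sum_{t<T}\sum_{h<H}\ \max_{y\text{ in layer }h}d\big(P_t(\cdot\mid y),P_{t+1}(\cdot\mid y)\big).$$

If the kernel changes at most $L$ times, then $V^{\mathrm{tv}}\le V^{\mathrm{sep}}\le HL$. The learner is given an upper bound $V$ on the drift. Throughout, $\delta\in(0,1)$ is a confidence level, and
$$\iota=\ln(12HS^2AT^2/\delta),\qquad B=2H.$$
The notation $O(\cdot)$ hides only absolute constants, and $\widetilde O(\cdot)$ also hides powers of $\iota$.

## 3 Main Algorithm and Results for Separation Drift

Importance weighting requires the probability of visiting each pair. Under a drifting kernel, this probability cannot be estimated accurately enough for our purpose. Algorithm 1 relies only on the fact that it does not fall quickly.

Since Section 4 applies the algorithm to an enlarged state space, we denote its states by $z$, its initial state by $z_1$, and its pairs by $x=(z,a)$.

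> **Algorithm 1: Exponential Weights on Held Values**
>
> **Input:** $\gamma>0$. Set $\eta=\dfrac{\gamma}{HB}$, $\ \beta=(1-1/T)^He^{-\gamma}$, $\ \lambda=\dfrac{\beta}{1+2\gamma}$.
>
> Let $Z_1\equiv0$ and let $\pi_1$ be uniform. For $t=1,\dots,T$:
>
> 1. Set $U_t(z)=\sum_a\pi_t(a\mid z)Z_t(z,a)$, with $U_t=0$ after layer $H$. Play $\pi_t$.
> 2. For each visited pair $x$, set $Y_t(x)=1+(\text{observed loss})+U_t(\text{next state})$.
> 3. Set $Z_t^+(x)=Y_t(x)$ if $x$ was visited, and $Z_t^+(x)=Z_t(x)$ otherwise. Set $Z_{t+1}=\lambda Z_t^+$.
> 4. At every state $z$, set
> $$\pi_{t+1}(a\mid z)=\Big(1-\frac1T\Big)\frac{\pi_t(a\mid z)e^{-\eta Z_t(z,a)}}{\sum_b\pi_t(b\mid z)e^{-\eta Z_t(z,b)}}+\frac1{AT}.$$

Our first design choice is to hold the latest sample until the next visit, and to feed it to the policy update in every episode. A pair visited with probability $q$ holds each sample for about $1/q$ episodes, so the holding time acts as an importance weight. Because each update is bounded, the policy changes slowly in the multiplicative sense.

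Our second design choice is the decay factor $\lambda$. It shrinks held values faster than the learner's own updates can shrink a visit probability. This keeps the values optimistic on every interval of time. The constant $1$ in step 2 has no effect on the comparison between policies, and is needed only in Section 4.

**Theorem 1.** *Suppose $V^{\mathrm{sep}}\le V$, and run Algorithm 1 with $\gamma=\sqrt{H\iota(1+V)/(SAT)}$. With probability at least $1-\delta$,*
$$\mathrm{Reg}_T=O\Big(H^{5/2}\sqrt{SAT(1+V)\,\iota}\Big).$$

*Proof Outline.* The full argument is in Appendix B. We compare both the learner and the comparator with $\sum_tU_t(z_1)$. For the learner, the difference telescopes, and the only cost is the decay, which is $O(\gamma B)$ per pair and episode (Lemma 3).

For the comparator, let $q_t(x)$ be the learner's probability of visiting $x$. The potential $Z_t(x)/(q_t(x)+\gamma)$ shows that held values are optimistic on every interval. The error is $\widetilde O(B/\gamma)$, plus $B/\gamma$ for each unit of drift (Lemma 2). Interval bounds can be summed against the comparator's occupancy at a cost proportional to its total variation (Lemmas 4 and 5). Up to factors of $H$ and $\iota$, the regret is therefore $\gamma SAT+(1+V)/\gamma$. ∎

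## 4 Extension to Total-Variation Drift

A change of size $v$ in total variation can alter a transition of probability $\theta$ by a relative amount $v/\theta$. A rare route into a state can therefore deliver samples at times chosen by the adversary. These samples can bias the held value, even if the comparator reaches the same state by a reliable route.

We separate such routes by giving each state a *label* $\theta$, the approximate probability of the rarest edge traversed so far. At label $\theta$, the learner's visit probabilities change by a relative amount of order $v/\theta$. On the other hand, a comparator reaches label $\theta$ with probability only $O(HS\theta)$. The two powers of $\theta$ cancel. Labels need to be correct only up to a constant factor, so they can be tracked at a small cost.

> **Algorithm 2: Labelled Exponential Weights on Held Values**
>
> **Input:** $\gamma>0$. Set $K=\lceil\log_2T\rceil$, $\ \Theta=\{2^{-k}:0\le k\le K\}$, $\ n_\theta=\lceil1024\,\iota/\theta\rceil$.
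>
> For each edge $e$ and level $\theta\in\Theta$, keep a bit $b(e,\theta)$, initially $0$. Split the visits to each pair $y$ into consecutive *$\theta$-batches* of $n_\theta$ visits. For $t=1,\dots,T$:
>
> 1. Set $\hat p_t(e)=\max\{\theta:b(e,\theta)=1\}$, or $\hat p_t(e)=0$ if all bits of $e$ are $0$.
> 2. Run one episode of Algorithm 1 on the states $(s,\theta)$, $\theta\in\Theta\cup\{0\}$. The episode starts at $(s_1,1)$. Traversing $e$ changes the label from $\theta$ to $\min\{\theta,\hat p_t(e)\}$.
> 3. For each $\theta$-batch of a pair $y$ completed in this episode, and each edge $e=(y,s')$, let $f$ be the fraction of the batch that moved to $s'$. Set $b(e,\theta)=1$ if $f\ge3\theta/4$, and $b(e,\theta)=0$ if $f\le\theta/4$. Otherwise leave the bit unchanged.

Algorithm 2 uses $O(HS^2A\log T)$ arithmetic operations per episode.

**Theorem 2.** *Suppose $V^{\mathrm{tv}}\le V$, and run Algorithm 2 with $\gamma=\iota\sqrt{HS(HS+V)/T}$. With probability at least $1-\delta$,*
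$$\mathrm{Reg}_T=O\Big(H^{5/2}S^{3/2}A\,\iota^2\sqrt{T(HS+V)}\Big).$$

*Proof Outline.* The full argument is in Appendix C. For each edge $e$ and level $\theta$, we split time into phases in which $p_t(e)$ moves by at most $\theta/16$. The bit $b(e,\theta)$ flips at most twice per phase, and is correct after at most two batches (Lemma 6).

Two kinds of error remain. An overestimated edge is traversed only about $\iota$ times per phase, and each traversal disturbs the potential by at most $B/\gamma$ (Lemma 7). At an underestimated edge, we stop the comparator with the excess probability. The optimism of the held values reduces the cost of stopping to a second-order term (Proposition 1 and Lemma 8). Each error totals $\widetilde O(\mathrm{poly}(S,A,H)(1+V)/\gamma)$. ∎

We now apply the two theorems to an unknown episodic Markov game. In episode $t$ the opponents use a joint Markov policy $\nu_t$, chosen on the basis of earlier episodes. The learner does not observe their actions.

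**Corollary 1.** *Theorems 1 and 2 hold for the learner's regret in this game, with $V$ any upper bound on $\sum_{t<T}\sum_h\max_{s\in\mathcal S_h}d(\nu_t(\cdot\mid s),\nu_{t+1}(\cdot\mid s))$, for $d=\mathrm{sep}$ and $d=\mathrm{tv}$ respectively. In particular, if the opponents move by at most $T^{-\alpha}$ in total variation per state and episode, with $\alpha\in[0,1]$, the regret is $\widetilde O(\mathrm{poly}(S,A,H)\,T^{1-\alpha/2})$.*

*Proof.* Let $P$ be the kernel of the game and $c$ the joint action of the opponents. The learner faces the kernel $P_t(\cdot\mid s,a)=\sum_c\nu_t(c\mid s)P(\cdot\mid s,a,c)$. Applying a fixed kernel increases neither $\mathrm{tv}$ nor $\mathrm{sep}$. For the last claim, take $V=HT^{1-\alpha}$. ∎

## 5 Lower Bounds

Both lower bounds use an oblivious adversary and bound $V^{\mathrm{sep}}$. They therefore apply to both measures of drift.

**Theorem 3.** *Let $S,A\ge2$, $V\ge0$, $H\ge\log_2(1+V)+3$ and $T\ge SA(1+V)$. For every learner there is an instance with $V^{\mathrm{sep}}\le V$ and*
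$$\mathbb E[\mathrm{Reg}_T]\ge\tfrac1{80}\sqrt{SAT(1+V)}.$$

In this range, Theorem 1 is optimal in $S,A,T,V$, and Theorem 2 is optimal in $T,V$, up to logarithmic factors. The comparator in Theorem 3 uses its history. For Markov comparators we rely on the following standard assumption.

**Assumption 1 (Learning parity with noise).** Let $u,a_1,a_2,\dots$ be independent and uniform in $\mathbb F_2^n$. Let $b_j$ equal $\langle a_j,u\rangle$, flipped independently with probability $1/4$. No probabilistic polynomial-time algorithm distinguishes polynomially many samples $(a_j,b_j)$ from uniform samples with a constant advantage for all large $n$.

**Theorem 4.** *Let $L(n)$ and $R(n)$ be polynomials with positive integer values. Set $S=A=2$, $H=n+1$, $T=LR^2$ and $V=nL$. Under Assumption 1, no learner running in time $\mathrm{poly}(n)$ guarantees*
$$\mathbb E[\mathrm{Reg}^{\mathrm M}_T]\le\tfrac1{100}\sqrt{TV/H}$$
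*for all large $n$ and all instances with $V^{\mathrm{sep}}\le V$.*

Since $L$ and $R$ may have any degree, a polynomial factor in $H$ cannot compensate for smaller exponents of $T$ and $V$. Both proofs are in Appendix D.

## 6 Conclusion

We have shown that adversarial losses and transitions with drift $V$ can be handled efficiently under bandit feedback with regret of order $\sqrt{T(1+V)}$, and that this rate is optimal.

Several questions remain. We do not claim that the dependence on $H$ is tight, nor the dependence on $S$ and $A$ in Theorem 2. Our algorithms are tuned with an upper bound on $V$. Finally, our lower bound against Markov policies is computational, and inefficient algorithms may do better against that benchmark.

## Appendix A: Related Work

For a fixed kernel, the optimal $\sqrt{SAT}$ dependence under bandit feedback was obtained recently [Kulkarni et al., 2026; Li and Tsuchiya, 2026; Zhang, 2026], including by a model-free algorithm [Levy et al., 2026]. The case $V=0$ of Theorem 1 is therefore not new, and these works have a better dependence on $H$.

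For changing kernels, Yu and Mannor [2009] give bounds that may grow linearly in $T$. Wang et al. [2026] and Schlisselberg et al. [2026] let all, or some, layers change arbitrarily. They do not assume a bound on the drift. The bound $\sqrt T+C$ of Jin et al. [2023] is better than ours when the kernels stay very close to one fixed kernel.

Non-stationary reinforcement learning restricts the variation of the losses as well as that of the kernel [Mao et al., 2021; Wei and Luo, 2021]. Zhong et al. [2021] allow adversarial rewards under full information. In Markov games with unobserved opponents, Liu et al. [2026] adapt to non-stationarity for a benchmark weaker than external regret.

Our analysis uses several known ideas.

- The policy update is Fixed Share [Herbster and Warmuth, 1998; Cesa-Bianchi et al., 2012].
- Waiting times serve as inverse probabilities in geometric resampling [Neu and Bartók, 2013]. The term $\gamma$ in our potential plays the role of implicit exploration [Neu, 2015].
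- Wei and Luo [2018] use the last observed loss as a predictor.
- Propagating optimistic values through per-state online learners is the scheme of V-learning [Bai et al., 2020].
- Radanovic et al. [2019] control the movement of the comparator's state distribution. Yorulmaz et al. [2026] bound occupancy-weighted regret against history-dependent policies by the total variation of the weights. Lemmas 4 and 5 are versions of their weighted-regret and occupancy-variation bounds.

## Appendix B: Regret Analysis of Algorithm 1

Sections B.1–B.4 apply to any layered MDP with $N\le3HSAT$ pairs whose kernel $P_t$ is $\mathcal F_t$-measurable. Let $\chi_t(x)$ indicate a visit to $x$ in episode $t$, and put
$$q_t(x)=\mathbb E_t\chi_t(x),\qquad m_t(x)=1+\ell_t(x)+\sum_{z'}P_t(z'\mid x)U_t(z').$$
Then $m_t(x)$ is the mean of $Y_t(x)$ given $\mathcal F_t$ and a visit to $x$. By induction, the values $Z_t,U_t,Y_t,m_t$ in layer $h$ lie in $[0,2(H-h+1)]\subseteq[0,B]$.

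### B.1 Properties of the policy update

**Lemma 1.** *For every pair $(z,a)$, we have $\pi_{t+1}(a\mid z)\ge\beta^{1/H}\pi_t(a\mid z)$. Moreover, for every interval $I\subseteq\{1,\dots,T\}$,*
$$\sum_{t\in I}\big(U_t(z)-Z_t(z,a)\big)\le\frac{HB\iota}\gamma+\frac\gamma4|I|.$$

*Proof.* The denominator in the update is at most $1$, and $\eta Z_t\le\gamma/H$. This gives the first claim.

By Hoeffding's lemma, the logarithm of the denominator is at most $-\eta U_t(z)+\eta^2B^2/8$. Hence
$$\ln\frac{\pi_{t+1}(a\mid z)}{\pi_t(a\mid z)}\ge\ln(1-1/T)+\eta\big(U_t(z)-Z_t(z,a)\big)-\frac{\eta^2B^2}8.$$
Sum over $I$. The left side sums to at most $\ln(AT)$, and $-T\ln(1-1/T)\le2$. Finally, $\ln(AT)+2\le\iota$ and $\eta B^2/8=\gamma/4$. ∎

### B.2 Optimism of the held values

A *reference* for a pair $x$ consists of $\mathcal F_t$-measurable numbers $r_t\in[0,q_t(x)]$ and random numbers $\sigma_t\in[0,1]$, with $\sigma_T=0$, such that
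$$r_{t+1}\ge\beta(1-\sigma_t)\,r_t\qquad(t<T).$$
We write $j_t=q_t(x)-r_t$.

**Lemma 2.** *Fix a pair and a reference for it. With probability at least $1-\delta/(4N)$, every interval $I$ satisfies*
$$\sum_{t\in I}\Big(Z_t-\frac{2q_t}{\gamma+2q_t}\,m_t\Big)\le\frac B\gamma\Big(3\iota+\sum_{t\in I}(\sigma_t+2j_t)\Big).$$

*Proof.* Divide $Z_t,Z_t^+,Y_t,m_t$ by $B$, so that they lie in $[0,1]$. Put
$$D_t=r_t+\gamma,\qquad\Phi_t=\frac{Z_t}{D_t},\qquad\xi_t=\frac{\chi_t\,(Y_t-Z_t)}{D_t}.$$
Then $\Phi_t+\xi_t=Z_t^+/D_t\ge0$. Also $(1+2\gamma)\Phi_{t+1}=\beta Z_t^+/D_{t+1}\le1/\gamma$. Since $D_{t+1}\ge\beta(1-\sigma_t)D_t$, we have $(1-\sigma_t)(1+2\gamma)\Phi_{t+1}\le\Phi_t+\xi_t$. Therefore
$$(1+2\gamma)\Phi_{t+1}\le\Phi_t+\xi_t+\sigma_t/\gamma .$$
Let $I=[t_0,t_1]$. Sum this inequality over $t_0\le t<t_1$, and add the inequalities $(1+2\gamma)\Phi_{t_0}\le1/\gamma$ and $0\le\Phi_{t_1}+\xi_{t_1}$. We obtain
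$$\sum_{t\in I}(2\gamma\Phi_t-\xi_t)\le\frac1\gamma\Big(1+\sum_{t\in I}\sigma_t\Big).\tag{1}$$

Next, $|\gamma\xi_t|\le1$, and $e^v\le1+v+v^2$ for $|v|\le1$. Thus, for each $t_0$, the exponential of
$$\sum_{t=t_0}^{t_1}\Big[\frac\gamma2(\xi_t-\mathbb E_t\xi_t)-\frac{\gamma^2}4\mathbb E_t\xi_t^2\Big]$$
is a supermartingale in $t_1$. Apply Ville's inequality and a union bound over $t_0$, and note that $\ln(4NT/\delta)\le\iota$. With the stated probability, all intervals satisfy
$$\sum_{t\in I}\xi_t\le\sum_{t\in I}\Big(\mathbb E_t\xi_t+\frac\gamma2\mathbb E_t\xi_t^2\Big)+\frac{2\iota}\gamma.\tag{2}$$

Let $u=\gamma/D_t$, so that $r_t/D_t=1-u$. Using $q_t=r_t+j_t$ and $(Y_t-Z_t)^2\le\min\{1,Y_t+Z_t\}$, we get
$$\mathbb E_t\xi_t\le(1-u)(m_t-Z_t)+\frac{j_t}\gamma,\qquad\gamma\,\mathbb E_t\xi_t^2\le u(1-u)(m_t+Z_t)+\frac{j_t}\gamma.$$
Since $2\gamma\Phi_t=2uZ_t$, it follows that
$$2\gamma\Phi_t-\mathbb E_t\xi_t-\frac\gamma2\mathbb E_t\xi_t^2\ \ge\ Z_t-(1-u)\Big(1+\frac u2\Big)m_t-\frac{2j_t}\gamma.\tag{3}$$
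Finally,
$$(1-u)\Big(1+\frac u2\Big)\le\frac{1-u}{1-u/2}=\frac{2r_t}{\gamma+2r_t}\le\frac{2q_t}{\gamma+2q_t}.$$
Combining (1)–(3) and using $1+2\iota\le3\iota$ proves the lemma. ∎

### B.3 The loss of the learner

**Lemma 3.** *With probability at least $1-\delta/4$,*
$$\sum_t\big(H+J_t(\pi_t)-U_t(z_1)\big)\le NB(1+H+3\gamma T)+HB\sqrt{2T\iota}.$$

*Proof.* Let $X_t=\sum_x(Z_t^+(x)-Z_t(x))$. Exactly $H$ pairs are visited, so $|X_t|\le HB$. Moreover,
$$\mathbb E_tX_t=\sum_xq_t(x)\big(m_t(x)-Z_t(x)\big)=H+J_t(\pi_t)-U_t(z_1),$$
because the expected values of $U_t$ in successive layers telescope. For each $x$,
$$\sum_t(Z_t^+-Z_t)=Z_T^++(1-\lambda)\sum_{t<T}Z_t^+\le B(1+H+3\gamma T),$$
since $1-\lambda\le H/T+3\gamma$. The Azuma–Hoeffding inequality completes the proof. ∎

### B.4 Weighted regret decomposition

**Lemma 4.** *Let $G\ge0$, and suppose $\sum_{t\in I}g_t\le G$ for every interval $I$. Then all $w_1,\dots,w_T\ge0$ satisfy $\sum_tw_tg_t\le G\sum_t(w_t-w_{t-1})_+$, where $w_0=0$.*

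*Proof.* For $v\ge0$, the set $\{t:w_t>v\}$ is a disjoint union of intervals, one for each $t$ with $w_{t-1}\le v<w_t$. Apply the hypothesis to each interval, and integrate over $v$. ∎

Let $\bar P$ be a sub-stochastic kernel. The *occupancy* of a policy $\mu$ under $\bar P$ is the vector of probabilities of visiting each pair, when the trajectory stops with the missing probability. Every occupancy $w$ has mass at most $1$ in each layer and satisfies
$$\sum_aw(z_1,a)=1,\qquad\sum_aw(z',a)=\sum_xw(x)\bar P(z'\mid x)\quad(z'\ne z_1).\tag{4}$$
This holds for history-dependent policies as well.

**Lemma 5.** *Let $w$ and $w'$ be the occupancies of one policy under $\bar P$ and $\bar P'$. Then*
$$\sum_x\big(w'(x)-w(x)\big)_+\le H\sum_{h<H}\ \max_{x\text{ in layer }h}\sum_{z'}\big(\bar P'(z'\mid x)-\bar P(z'\mid x)\big)_+.$$

*Proof.* Let $w^\circ$ be the occupancy under $\min\{\bar P,\bar P'\}$. Then $w^\circ\le w$ and $w^\circ\le w'$, so $(w'-w)_+\le w'-w^\circ$. A trajectory under $\min\{\bar P,\bar P'\}$ is a trajectory under $\bar P'$ with additional stopping. By a union bound, the probability of additional stopping is at most the sum over $h$ in the statement. This bounds the mass of $w'-w^\circ$ in each of the $H$ layers. ∎

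**Proposition 1.** *Fix a reference for every pair. With probability at least $1-\delta/2$, the following holds simultaneously for all policies $\mu$ and all sub-stochastic kernels $\bar P_t\le P_t$. Let $w_t$ be the occupancy of $\mu$ under $\bar P_t$. Put*
$$k_t(x)=\sum_{z'}(P_t-\bar P_t)(z'\mid x),\qquad\mathrm{TV}(w)=\sum_{t,x}\big(w_t(x)-w_{t-1}(x)\big)_+,$$
*with $k_t=0$ in layer $H$ and $w_0=0$. Then*
$$\begin{aligned}\sum_t\big(J_t(\pi_t)-J_t(\mu)\big)\le{}&NB(1+H+4\gamma T)+HB\sqrt{2T\iota}+\frac{4HB\iota}\gamma\,\mathrm{TV}(w)\\&+\frac B\gamma\sum_{t,x}w_t(x)\big(\sigma_t(x)+2j_t(x)\big)+\frac{B^2}{2\gamma}\sum_{t,x}w_t(x)\,q_t(x)\,k_t(x)^2.\end{aligned}$$

*Proof.* We work on the event of Lemma 3 and the events of Lemma 2 for all pairs. Let
$$d_t(x)=\sum_{z'}(P_t-\bar P_t)(z'\mid x)\,U_t(z').$$
Then $0\le d_t\le Bk_t$ and $m_t\ge1+d_t$. By (4),
$$U_t(z_1)=\sum_{x=(z,a)}w_t(x)\Big[U_t(z)-\sum_{z'}\bar P_t(z'\mid x)U_t(z')\Big]=\sum_{x=(z,a)}w_t(x)\big[1+\ell_t(x)+U_t(z)-m_t(x)+d_t(x)\big].$$
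Stopping can only reduce visit probabilities, so $\sum_xw_t(x)(1+\ell_t(x))\le H+J_t(\mu)$. Omitting the argument $x$, we split the remaining terms as
$$U_t(z)-m_t+d_t=\Big[U_t(z)-\frac{2q_tm_t}{\gamma+2q_t}\Big]+\Big[d_t-\frac{\gamma m_t}{\gamma+2q_t}\Big].$$

Since $m_t\ge1+d_t$, the second bracket is at most $(2q_td_t-\gamma)/(\gamma+2q_t)$. This is negative if $q_t=0$. Otherwise it is at most
$$\Big(d_t-\frac\gamma{2q_t}\Big)_+\le\frac{q_td_t^2}{2\gamma}\le\frac{B^2q_tk_t^2}{2\gamma}.$$

Let $g_t(x)$ be the first bracket minus $\gamma/4+(B/\gamma)(\sigma_t+2j_t)$. By Lemmas 1 and 2, the sum of $g_t(x)$ over any interval is at most $4HB\iota/\gamma$. Lemma 4 then gives
$$\sum_{t,x}w_t(x)g_t(x)\le\frac{4HB\iota}\gamma\,\mathrm{TV}(w).$$
The terms $\gamma/4$ contribute at most $\gamma HT/4\le NB\gamma T$. We have thus bounded $\sum_t(U_t(z_1)-H-J_t(\mu))$, and adding Lemma 3 finishes the proof. ∎

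### B.5 Proof of Theorem 1

If $T<HSA$, the theorem follows from $\mathrm{Reg}_T\le HT$. So assume $T\ge HSA$.

For $t<T$, let $v_t$ be the contribution of episode $t$ to $V^{\mathrm{sep}}$. Take $r_t=q_t(x)$ and $\sigma_t=\min\{1,v_t\}$. The probability $q_t(x)$ is a sum over paths. Each summand is a product of at most $H$ action probabilities and one transition probability per earlier layer. By Lemma 1 and the definition of $\mathrm{sep}$, each summand keeps at least a fraction $\beta(1-\sigma_t)$ of its value in the next episode. So this is a reference, with $j_t=0$.

Apply Proposition 1 with $\bar P_t=P_t$ and $N\le HSA$. Then $k_t=0$ and $\sum_{t,x}w_t(x)\sigma_t\le HV$. Lemma 5 and $\mathrm{tv}\le\mathrm{sep}$ give $\mathrm{TV}(w)\le H(1+V)$. Hence
$$\mathrm{Reg}_T=O\Big(H^3SA+H^2SA\gamma T+H^2\sqrt{T\iota}+\frac{H^3\iota(1+V)}\gamma\Big).$$
Substituting $\gamma$ and using $T\ge HSA$ proves the theorem. ∎

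## Appendix C: Regret Analysis of Algorithm 2

The labelled MDP has $N\le HSA(K+2)\le3HSAT$ pairs. Its kernel is $\mathcal F_t$-measurable, because bits change only between episodes. So Proposition 1 applies.

For a pair $y$ of the original MDP, let $q_t(y)$ be the probability of visiting it with any label. Put
$$V_e=\sum_{t<T}|p_{t+1}(e)-p_t(e)|,\qquad\Gamma=\iota\,SA\,(HS+V).$$
There are at most $HS^2A\le\Gamma$ edges, and $\sum_eV_e\le2SAV\le2\Gamma$.

### C.1 Tracking the transition probabilities

Fix an edge $e$ and a level $\theta$. We split the episodes into *$(e,\theta)$-phases*. A new phase starts at time $t$ as soon as $\sum_{\tau=t'}^{t-1}|p_{\tau+1}(e)-p_\tau(e)|>\theta/16$, where $t'$ is the start of the current phase. The number of phases satisfies $M(e,\theta)\le1+16V_e/\theta$. Since $K+1=O(\iota)$,
$$\sum_{e,\theta}\theta\,M(e,\theta)\le2HS^2A+32(K+1)SAV=O(\Gamma).\tag{5}$$

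Episode $t$ is *settled* for $(e,\theta)$ if some $\theta$-batch of $y_e$ lies entirely in the phase of $t$ and was completed before episode $t$. Let $\omega_t(e,\theta)$ indicate that $t$ is not settled. This indicator is $\mathcal F_t$-measurable.

**Lemma 6.** *With probability at least $1-\delta/2$, the following hold for all $e$ and $\theta$.*

1. *Suppose $t$ is settled. If $p_\tau(e)\ge\theta$ for some $\tau$ in its phase, then $b(e,\theta)=1$ in episode $t$. If $p_\tau(e)\le\theta/8$ for some $\tau$ in its phase, then $b(e,\theta)=0$ in episode $t$.*
2. *The bit $b(e,\theta)$ flips at most $2M(e,\theta)$ times.*
3. *$\sum_tq_t(y_e)\,\omega_t(e,\theta)=O\big(\iota M(e,\theta)/\theta\big)$.*

*Proof.* A Bernoulli variable $X$ with mean $p$ satisfies $\mathbb E e^{\pm cX}\le e^{p(\pm c+c^2)}$ for $c=1/32$. Apply this to the successive visits of one batch, and let $\bar p$ be the average of $p_t(e)$ over these visits. The resulting supermartingales show that, except with probability $2e^{-\iota}$, a completed batch satisfies
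$$|f-\bar p|\le\frac{\bar p}{32}+\frac{32\iota}{n_\theta}\le\frac{\bar p+\theta}{32}.\tag{6}$$

Similarly, let $\chi_t$ indicate a visit to $y_e$. Since $\mathbb E_te^{-\chi_t}\le e^{-q_t(y_e)/2}$, except with probability $e^{-\iota}$ we have
$$\sum_tq_t(y_e)\,\omega_t(e,\theta)\le2\sum_t\chi_t\,\omega_t(e,\theta)+2\iota.\tag{7}$$
The total failure probability is at most $HS^2A(K+1)(2T+1)e^{-\iota}\le\delta/2$. Assume now that (6) and (7) always hold.

For claim 1, the last batch completed before $t$ lies inside the phase. In the first case it has $\bar p\ge15\theta/16$, so $f\ge3\theta/4$ by (6). In the second case it has $\bar p\le3\theta/16$, so $f\le\theta/4$.

For claim 2, (6) shows that $f\le\theta/4$ forces $\bar p\le9\theta/31$, while $f\ge3\theta/4$ forces $\bar p\ge23\theta/33$. These values differ by more than $\theta/16$. Hence the batches inside one phase cause at most one flip in total. At most one other batch ends in that phase.

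For claim 3, the unsettled episodes of a phase contain at most $2n_\theta$ visits to $y_e$. Substitute this in (7). ∎

### C.2 Choice of the references

An edge $e$ is *trusted* in episode $t$ if $\theta':=\hat p_t(e)$ is positive and $p_\tau(e)>\theta'/8$ at the first episode $\tau$ of the current $(e,\theta')$-phase. A trusted edge satisfies $p_t(e)\ge\hat p_t(e)/16$.

Let $x$ be a pair with label $\theta\in\Theta$. Define $r_t(x)$ as the probability, given $\mathcal F_t$, of visiting $x$ along a path of trusted edges.

Call $t<T$ *$\theta$-quiet* if, for all edges $e$ and all levels $\theta'\ge\theta$, the bit $b(e,\theta')$ does not flip after episode $t$ and no $(e,\theta')$-phase starts at $t+1$. For $t<T$, set
$$\sigma_t(x)=\begin{cases}\min\Big\{1,\ \dfrac{16}\theta\displaystyle\sum_e|p_{t+1}(e)-p_t(e)|\Big\}&\text{if }t\text{ is }\theta\text{-quiet},\\[6pt]1&\text{otherwise.}\end{cases}$$
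For pairs with label $0$, set $r_t=\sigma_t=0$.

These are references. Indeed, a path that ends with label $\theta$ uses only edges with $\hat p_t(e)\ge\theta$. At a $\theta$-quiet time, the set of such edges is unchanged, and so are their values $\hat p$ and their trusted status. The same labelled paths therefore contribute to $r_t(x)$ and $r_{t+1}(x)$. Every edge on such a path satisfies
$$p_{t+1}(e)\ge p_t(e)\Big(1-\frac{16}\theta|p_{t+1}(e)-p_t(e)|\Big).$$
Together with Lemma 1, this gives $r_{t+1}\ge\beta(1-\sigma_t)r_t$. At other times the inequality is trivial.

**Lemma 7.** *On the event of Lemma 6, for each $\theta\in\Theta$,*
$$\sum_t\ \max_{x\text{ with label }\theta}\big(\sigma_t(x)+2j_t(x)\big)=O(\iota\Gamma/\theta).$$

*Proof.* By (5), $\sum_e\sum_{\theta'\ge\theta}M(e,\theta')=O(\Gamma/\theta)$. By claim 2 of Lemma 6, the number of times that are not $\theta$-quiet is at most three times this sum. The quiet times contribute at most $16\sum_eV_e/\theta=O(\Gamma/\theta)$.

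The quantity $j_t(x)$ is the probability of reaching $x$ through at least one untrusted edge. Such an edge $e$ has $\theta':=\hat p_t(e)\ge\theta$, and its probability at the start of the phase is at most $\theta'/8$. Thus $p_t(e)\le\theta'$. Since $b(e,\theta')=1$, claim 1 of Lemma 6 shows that $t$ is not settled for $(e,\theta')$. Hence
$$j_t(x)\le\sum_e\sum_{\theta'\ge\theta}\theta'\,q_t(y_e)\,\omega_t(e,\theta').$$
By claim 3, the right side sums over $t$ to $O\big(\iota\sum_e\sum_{\theta'\ge\theta}M(e,\theta')\big)=O(\iota\Gamma/\theta)$. ∎

### C.3 Stopping the comparator

Fix a policy $\mu$ of the original MDP, and run it in the labelled MDP by ignoring labels. Let $\bar P_t$ traverse each edge $e$ with probability
$$\bar p_t(e)=\min\{p_t(e),\,2\hat p_t(e)\},$$
updating the label as usual. Let $w_t$ be the resulting occupancy.

**Lemma 8.** *On the event of Lemma 6:*

1. *The total weight $w_t$ of the pairs with label $\theta$ is at most $2H^2S\theta$, for every $\theta\in\Theta\cup\{0\}$.*
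2. *$\mathrm{TV}(w)=O(H\Gamma)$.*
3. *$\sum_{t,x}w_t(x)\,q_t(x)\,k_t(x)^2=O(S\iota\Gamma)$.*

*Proof.* Claim 1 is trivial for $\theta=1$. For $\theta<1$, reaching label $\theta$ requires traversing an edge with $\hat p_t(e)=\theta$. At each step this happens with probability at most $2S\theta$. So each of the $H$ layers carries weight at most $2HS\theta$ at this label.

For claim 2, we apply Lemma 5 to consecutive episodes. If $\hat p_{t+1}(e)=\hat p_t(e)$, the edge $e$ contributes at most $|p_{t+1}(e)-p_t(e)|$. Otherwise it contributes at most $2\theta$, where $\theta=\max\{\hat p_t(e),\hat p_{t+1}(e)\}$, and the bit $b(e,\theta)$ has just flipped. By claim 2 of Lemma 6 and (5),
$$\mathrm{TV}(w)\le H+H\sum_eV_e+4H\sum_{e,\theta}\theta M(e,\theta)=O(H\Gamma).$$

For claim 3, suppose $p_t(e)>2\hat p_t(e)$ and $p_t(e)\ge1/T$. Let $\theta$ be the largest level not exceeding $p_t(e)$. Then $\theta\ge p_t(e)/2>\hat p_t(e)$, so $b(e,\theta)=0$. By claim 1 of Lemma 6, $t$ is not settled for $(e,\theta)$. In all cases, therefore,
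$$\big(p_t(e)-\bar p_t(e)\big)^2\le T^{-2}+4\sum_\theta\theta^2\,\omega_t(e,\theta).$$

Let $x$ be a labelled copy of $y$. Then $q_t(x)\le q_t(y)$, and Cauchy–Schwarz gives $k_t(x)^2\le S\sum_{e:\,y_e=y}(p_t(e)-\bar p_t(e))^2$. The copies of $y$ have total weight at most $1$. So the sum in claim 3 is at most
$$S\sum_e\Big(\frac1T+4\sum_\theta\theta^2\sum_tq_t(y_e)\,\omega_t(e,\theta)\Big).$$
This is $O(S\iota\Gamma)$, by claim 3 of Lemma 6 and (5). ∎

### C.4 Proof of Theorem 2

With probability at least $1-\delta$, the events of Proposition 1 and Lemma 6 both hold. Neither event depends on $\mu$. By Lemma 7 and claim 1 of Lemma 8,
$$\sum_{t,x}w_t(x)\big(\sigma_t(x)+2j_t(x)\big)\le\sum_{\theta\in\Theta}2H^2S\theta\cdot O(\iota\Gamma/\theta)=O(H^2S\iota^2\Gamma).$$
Insert this bound and claims 2 and 3 of Lemma 8 into Proposition 1. Since $N=O(HSA\iota)$ and $B=2H$,
$$\mathrm{Reg}_T=O\Big(H^3SA\iota+H^2SA\iota\,\gamma T+H^2\sqrt{T\iota}+\frac{H^3S^2A\,\iota^3(HS+V)}\gamma\Big).$$
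For $\gamma=\iota\sqrt{HS(HS+V)/T}$, the second and fourth terms both equal $H^{5/2}S^{3/2}A\iota^2\sqrt{T(HS+V)}$. The other two terms are no larger. ∎

## Appendix D: Proofs for the Lower Bounds (Section 5)

### D.1 Proof of Theorem 3

Let $L=\lfloor V\rfloor+1$ and $m=\lceil\log_2L\rceil$, so that $H\ge m+2$. Divide the episodes into $L$ blocks of length $n=\lfloor T/L\rfloor$. Any leftover episodes keep the last kernel and have zero loss.

Layers $2,\dots,m+1$ have two states each. In block $j$, whatever the actions, the trajectory spells out the $j$-th word of an $m$-bit Gray code in these layers. Consecutive words differ in one bit, so $V^{\mathrm{sep}}=L-1\le V$.

The state in layer $m+2$ is uniform among $S$ states. Let $\nu=n/S\ge A$ and $\varepsilon=\frac1{10}\sqrt{A/\nu}$. For each block $j$ and each state $s$ of this layer, choose a *good* action independently and uniformly. The loss is Bernoulli with mean $\frac12-\varepsilon$ for the good action, and with mean $\frac12$ for the others. All other losses are zero. A history-dependent policy can read $j$ from the trajectory and always play the good action. Hence the expected regret is $\varepsilon$ times the expected number of mistakes in this layer.

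We bound the mistakes by the argument of Auer et al. [2002]. Fix $(j,s)$. Condition on the other good actions and on the sequence of states in layer $m+2$. This fixes the number $n_{js}$ of visits to $s$ in block $j$. Let $N_a$ count the plays of $a$ among these visits. Let $\mathbb E_a$ refer to the instance in which $a$ is good, and $\mathbb E_0$ to the instance in which no action is good at $(j,s)$.

Since $\mathrm{KL}(\frac12\,\|\,\frac12-\varepsilon)\le4\varepsilon^2$, the chain rule and Pinsker's inequality give
$$\mathbb E_aN_a\le\mathbb E_0N_a+n_{js}\,\varepsilon\sqrt{2\,\mathbb E_0N_a}.$$
Averaging over $a$, the good action is played at most $n_{js}/A+\varepsilon\sqrt{2/A}\;n_{js}^{3/2}$ times in expectation.

The count $n_{js}$ is binomial with mean $\nu\ge1$, so $\mathbb E\,n_{js}^{3/2}\le(2\nu^2)^{3/4}$. The expected number of mistakes at $(j,s)$ is therefore at least $\nu/2-2^{5/4}\nu/10\ge\nu/4$.

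Sum over $(j,s)$, and use $\nu\ge T/(2LS)$ and $L\ge(1+V)/2$. The expected regret, averaged over the good actions, is at least
$$\frac{LS\,\varepsilon\nu}4=\frac{LS\sqrt{A\nu}}{40}\ge\frac{\sqrt{SAT(1+V)}}{80}.$$
Some choice of the good actions attains this average. ∎

### D.2 Proof of Theorem 4

We use the parity MDP of Abbasi-Yadkori et al. [2013], with each sample repeated over a block at a small bias. Suppose a learner with the stated guarantee exists. Given samples $(a_j,b_j)$ for $j\le L$, we simulate it on $L$ blocks of $R^2$ episodes. Put $\varepsilon=1/(24R)$.

States and actions are bits, and the initial state is $0$. In block $j$, action $c$ at state $s$ of layer $h\le n$ leads to the state $s\oplus(a_j[h]\cdot c)$. In layer $n+1$, the loss is Bernoulli with mean $\frac12-\varepsilon$ if the state equals $b_j$, and with mean $\frac12+\varepsilon$ otherwise. All other losses are zero. The drift is at most $nL=V$.

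The distinguisher picks an episode uniformly at random. It accepts if the final state of that episode equals the label $b_j$ of its block. Let $\varphi$ be the acceptance probability. The learner's expected loss per episode is $\frac12+\varepsilon-2\varepsilon\varphi$.

Suppose first that the labels are noisy parities of $u$. The Markov policy that plays $u[h]$ in layer $h$ ends in the state $\langle a_j,u\rangle$, which equals $b_j$ with probability $3/4$. Hence
$$2\varepsilon T\Big(\frac34-\varphi\Big)\le\frac{\sqrt{TV/H}}{100}\le\frac{\sqrt{TL}}{96}=\frac{\varepsilon T}4,$$
so $\varphi\ge5/8$.

Suppose now that the labels are uniform. During block $j$, the learner's only information about $b_j$ comes from at most $R^2$ observed losses. Each contributes at most $16\varepsilon^2$ to the KL divergence between its views under $b_j=0$ and $b_j=1$. By Pinsker's inequality, these views are within total variation $\sqrt8\,\varepsilon R<1/8$. Hence $\varphi\le9/16$.

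The distinguisher runs in polynomial time and has advantage at least $1/16$ for all large $n$. This contradicts Assumption 1. ∎
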